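\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A deformation-independent thermodynamic curvature of the Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwarzschild black hole acquires a thermodynamic curvature when a deformation parameter is promoted to a state variable and then switched off. For the metrics used so far, the answer depends on the deformation. We remove this dependence by taking the logarithm of the deformation scale as the new variable and multiplying the Ruppeiner metric by the heat capacity at fixed conjugate potential. We prove that the onshell Ricci scalar is then the Schwarzian derivative of the undeformed temperature with respect to the entropy, which equals $3/(8S^2)$ for the Schwarzschild black hole. The result applies to any single-charge black hole and, under a tameness assumption, to power-law and exponentially small deformations of arbitrary profile. We also prove that, up to normalization, this is the only deformation-independent curvature of a Hessian metric rescaled by a regular function of the temperature and heat capacities.
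\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic geometry began with the Hessian of the energy, introduced by Weinhold \cite{Weinhold}, and the negative Hessian of the entropy, introduced by Ruppeiner \cite{Ruppeiner}. The two metrics differ by a factor of the temperature \cite{Salamon}. Later proposals include the Legendre invariant metrics of Quevedo \cite{Quevedo} and the HPEM metric \cite{HPEM}.

None of them assigns a curvature to the Schwarzschild black hole, whose state space is a line. Wen \cite{Wen} proposed to embed this line in a family $M(S,X)$, compute the {\sl offshell} metric with the deformation parameter $X$ as a coordinate, and obtain an {\sl onshell} curvature by switching off the deformation. His results for four models disagree in magnitude, in sign, and sometimes in the power of $S$. For the noncommutative model he took the limit along the extremal line rather than at fixed entropy.

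The ambiguity persists in later work. Ruppeiner \cite{Ruppeiner2018} computed the limit of his curvature for even scaling deformations, and it depends on the scaling exponent. Xu, Wu and Yang \cite{Xu} obtained the opposite values $\pm1/S$ from the anti-de Sitter and Reissner--Nordstr\"om families. Chen, Tao and Yang \cite{Chen} selected one of these by letting the cosmological constant fluctuate. The closest model-independent result known to us is the flatness theorem of {\AA}man, Bengtsson and Pidokrajt \cite{ABP}: a nondegenerate Hessian metric with potential $x^af(y/x)$ is flat. It requires exact homogeneity and gives zero identically.

In this letter we construct an offshell metric whose onshell Ricci scalar is
\begin{equation}\label{main}
\{T_0,S\}\equiv\frac{T_0'''}{T_0'}-\frac32\left(\frac{T_0''}{T_0'}\right)^2 ,
\end{equation}
where $T_0(S)$ is the undeformed temperature and primes denote $d/dS$. No scaling symmetry is assumed, either for the black hole or for the deformation. Conformal factors have been used before to obtain representation invariance \cite{Bravetti} and to control the poles of the curvature \cite{HPEM,Mansoori}, and the Ricci scalar itself was normalized by a heat capacity in \cite{WLM}. Here the factor is determined by requiring independence of the deformation.

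Section II defines the metric, and section III proves that its curvature tends to (\ref{main}). Section IV treats the four models of \cite{Wen}. Section V gives the onshell curvature of a general rescaled Hessian metric and deduces uniqueness. Section VI allows several deformations at once, and section VII compares the results. We use Planck units. The unit sphere has $R=2$, which agrees with \cite{Wen} and is opposite to the convention of \cite{Ruppeiner2018,Xu,Chen}.

\section{Offshell metric with a running scale}

Let the deformation be switched off as a scale $\Lambda$ goes to infinity, and take $t=\ln\Lambda$ as the new variable. Changing the unit of $\Lambda$, or replacing $\Lambda$ by a power of itself, acts affinely on $t$ and leaves a Hessian metric unchanged. The first law is
\begin{equation}
dM=T\,dS+\Phi\,dt,\qquad T=M_S,\quad \Phi=M_t .
\end{equation}
The heat capacities $C_t$ at fixed $t$ and $C_\Phi$ at fixed $\Phi$ are given by
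\begin{equation}\label{uv}
u\equiv\frac{T}{C_t}=M_{SS},\qquad
v\equiv\frac{T}{C_\Phi}=\left(\frac{\partial T}{\partial S}\right)_\Phi=M_{SS}-\frac{M_{St}^2}{M_{tt}} .
\end{equation}
Completing the square puts the Weinhold metric in its standard diagonal form,
\begin{equation}
ds_W^2=T\,ds_R^2=M_{SS}\,dS^2+2M_{St}\,dS\,dt+M_{tt}\,dt^2=v\,dS^2+\frac{d\Phi^2}{M_{tt}} .
\end{equation}
We define
\begin{equation}\label{metric}
ds_*^2\equiv C_\Phi\,ds_R^2=\frac{ds_W^2}{v}=dS^2+\frac{d\Phi^2}{D},\qquad D=vM_{tt}=M_{SS}M_{tt}-M_{St}^2 .
\end{equation}
This is the member of the Weinhold--Ruppeiner conformal class in which the entropy has unit gradient. It has the form $dS^2\pm b^2d\Phi^2$, so for either sign its Ricci scalar is
\begin{equation}\label{Rstar}
R_*=-\frac{2}{b}\left(\frac{\partial^2b}{\partial S^2}\right)_\Phi,\qquad b=|D|^{-1/2}.
\end{equation}

The reason for this choice can be seen from $M=M_0(S)+e^{-pt}m(S)$. Here $M_{tt}=-p\Phi$ for every profile $m$. At fixed small $\Phi$, the function $b$ is therefore nearly proportional to $|T_0'|^{-1/2}$, and one meets the classical identity \cite{OT}
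\begin{equation}\label{classical}
-2\,|T_0'|^{1/2}\left(|T_0'|^{-1/2}\right)''=\{T_0,S\}.
\end{equation}
We now prove the corresponding statement for deformations that need not have any power series expansion.

\section{Schwarzschild black hole with a general deformation}

Some regularity is needed, because a small but rapidly oscillating correction to $M$ can have large derivatives. We assume that $M$ is {\sl tame}, that is, definable in a fixed o-minimal expansion of the real field containing the exponential function. By Speissegger's theorem \cite{Speissegger}, this covers every function obtained in finitely many steps from polynomials, exponentials and logarithms by algebraic operations, composition, inversion, and antiderivatives of continuous functions of one variable. Tameness has been proposed as a general property of effective theories in \cite{Grimm}.

We use three standard facts \cite{vdD}.
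\begin{enumerate}
\item[(i)] Sets and functions defined from tame ones by a first-order formula are tame. This includes derivatives, inverses and pointwise limits. A tame subset of the line is finite or contains an interval.
\item[(ii)] The domain of a tame function of one variable splits into finitely many points and intervals, on each of which the function is constant or strictly monotone, and differentiable to any prescribed order. In particular, its one-sided limits exist in $[-\infty,\infty]$.
\item[(iii)] Suppose that for each $S$ in an interval, a tame condition on $(S,t)$ holds for all large $t$. Then it holds on a strip $[S_1,S_2]\times[t_1,\infty)$ with $S_1<S_2$.
\end{enumerate}
Fact (iii) follows from the others, since the threshold in $t$ is a tame function of $S$ and hence continuous on a subinterval. They also imply the following familiar property, whose proof we include.

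\medskip\noindent{\bf Lemma.} {\it Let $f(S,t)$ be smooth and tame, and let it converge to a finite $f_0(S)$ as $t\to\infty$ for each $S$ in an interval. Then $\partial_Sf\to f_0'$ for all but finitely many $S$.}

\medskip\noindent{\it Proof.} By (i) and (ii), $f_0$ is piecewise $C^1$, so we may subtract it and assume $f_0=0$. The limit $h(S)=\lim\partial_Sf$ exists by (ii). Suppose it is nonzero at infinitely many points. After a change of sign if necessary, (i) and (ii) give an interval on which $h>c$ for a constant $c>0$. By (iii), $\partial_Sf>c$ on a strip. Then $f(S_2,t)-f(S_1,t)>c(S_2-S_1)$ for all large $t$, which contradicts $f\to0$. $\square$

\medskip
Now let $M(S,t)$ be smooth and tame on $I\times(t_0,\infty)$, where $I$ is an interval. Suppose that $M(S,t)\to M_0(S)$, with $M_0$ smooth and $T_0'=M_0''\neq0$ on $I$. We take the deformation to be nontrivial: outside a finite set of $S$, the function $\Phi(S,\cdot)$ is not eventually zero.

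For such $S$, the limit of $\Phi$ exists by (ii), and it is zero because $M$ converges. Applying (ii) to $M_{tt}$ then shows that $\Phi M_{tt}<0$ for large $t$. Hence for small $\varphi>0$ the equation $|\Phi(S,t)|=\varphi$ has a unique large solution $t=\tau(S,\varphi)$, and $\tau\to\infty$ as $\varphi\to0$. We say that the deformation {\sl decouples uniformly} if
\begin{equation}\label{U}
\lim_{\varphi\to0}\frac{\tau(S_1,\varphi)}{\tau(S_2,\varphi)}=1
\end{equation}
for all $S_1,S_2$ outside a finite set. In words, black holes of different sizes lose the deformation at the same value of $\ln\Lambda$, to leading order.

\medskip\noindent{\bf Theorem 1.} {\it For every tame deformation that decouples uniformly,
\begin{equation}\label{limit}
\lim_{t\to\infty}R_*(S,t)=\{T_0,S\}
\end{equation}
for all but finitely many $S\in I$. Uniform decoupling holds if, outside a finite set of $S$, the correction $\mu=M-M_0$ satisfies
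\begin{equation}\label{ab}
\text{\rm(a)}\quad\frac{\ln|\mu|}{t}\to-p
\qquad\text{or}\qquad
\text{\rm(b)}\quad\frac{\ln\big|\ln|\mu|\big|}{t}\to q ,
\end{equation}
with a constant $p>0$ or $q>0$.}

\medskip
Case (a) contains every correction with leading term $m(S)\Lambda^{-p}(\ln\Lambda)^r$. Case (b) contains the nonperturbative corrections with leading term $m(S)\Lambda^re^{-A(S)\Lambda^q}$, for any action $A(S)>0$.

\medskip\noindent{\it Proof.} The set on which (\ref{limit}) fails is tame. By (i), it suffices to find in each subinterval of $I$ one point where (\ref{limit}) holds. We may therefore shrink the interval finitely many times, and we do so whenever we use (iii) or the lemma.

By (iii), $\Phi M_{tt}<0$ on a strip $J\times[t_1,\infty)$ with $J$ compact. Thus $\tau$ is smooth and tame on $J\times(0,\varphi_0)$, where $\varphi_0=\min_J|\Phi(S,t_1)|$. We use $(S,\varphi)$ as coordinates. At fixed $S$, the limit $t\to\infty$ is the limit $\varphi\to0$. Fact (iii) and the lemma apply in these coordinates, with $1/\varphi$ as the large variable.

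The lemma applied to $M(S,t)$ gives $T\to T_0$. This is a pointwise statement in $S$, so it also holds for $T(S,\tau(S,\varphi))$. A second application, now at fixed $\varphi$, gives
\begin{equation}\label{vlimit}
v=\left(\frac{\partial T}{\partial S}\right)_\varphi\longrightarrow T_0' .
\end{equation}
By (iii), we may assume that $v\neq0$ on the whole coordinate rectangle.

Next, $|M_{tt}|^{-1}=|\tau_\varphi|$. Fix $S_0\in J$. The ratio $\tau_\varphi(S,\varphi)/\tau_\varphi(S_0,\varphi)$ has a limit by (ii). Since $\tau(S_0,\varphi)\to\infty$, l'H\^opital's rule and (\ref{U}) show that this limit is $1$. Together with (\ref{vlimit}), this gives
\begin{equation}\label{bhat}
\hat b\equiv\frac{b}{|\tau_\varphi(S_0,\varphi)|^{1/2}}
=\left|\frac{1}{v}\,\frac{\tau_\varphi(S,\varphi)}{\tau_\varphi(S_0,\varphi)}\right|^{1/2}
\longrightarrow|T_0'|^{-1/2}.
\end{equation}
The normalizing factor depends only on $\varphi$, so $\hat b$ can replace $b$ in (\ref{Rstar}). Two more applications of the lemma give $\partial_S^2\hat b\to(|T_0'|^{-1/2})''$. Equation (\ref{limit}) now follows from (\ref{classical}).

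It remains to derive (\ref{U}) from (\ref{ab}). The limits below exist by (ii), so l'H\^opital's rule identifies them. In case (a), $\Phi/\mu\to-p$. Hence $t^{-1}\ln|\Phi|\to-p$ and $\tau\sim|\ln\varphi|/p$. In case (b), put $U=-\ln|\mu|$, so that $U_t/U\to q$. Then $-\ln|\Phi|=U-\ln U_t\sim U$, and $\tau\sim q^{-1}\ln|\ln\varphi|$. In both cases the leading term of $\tau$ is independent of $S$. $\square$

\medskip
The Schwarzschild black hole in $d$ spacetime dimensions has $T_0\propto S^{-1/(d-2)}$. Since $\{S^\alpha,S\}=(1-\alpha^2)/(2S^2)$, its onshell curvature is
\begin{equation}\label{schw}
R_*=\frac{(d-1)(d-3)}{2(d-2)^2S^2},\qquad\text{and}\qquad R_*=\frac{3}{8S^2}\quad\text{for }d=4 .
\end{equation}

Conditions (a) and (b) are preserved by any smooth tame redefinition $\Lambda\to\tilde\Lambda$ for which $\ln\tilde\Lambda/\ln\Lambda$ has a finite positive limit. The onshell curvature is thus also invariant under these nonlinear redefinitions of the scale.

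The hypothesis (\ref{U}) cannot be dropped. If its right side is replaced by $\kappa(S_1)/\kappa(S_2)$ with $\kappa>0$, the same proof gives the limit $-2b_0''/b_0$, where $b_0=|\kappa/T_0'|^{1/2}$. For example, the very slowly decoupling deformation $M=M_0(1+1/\ln\Lambda)$ in four dimensions has $\kappa=S^{1/4}$, and its limit is $7/(32S^2)$.

\section{Four deformed Schwarzschild black holes}

In this section $M_0=\sqrt{S/4\pi}$. It is convenient to write (\ref{Rstar}) as
\begin{equation}\label{omega}
S^2R_*=\frac{1-\omega^2}{2}+S\left(\frac{\partial\omega}{\partial S}\right)_\Phi,\qquad
\omega=S\left(\frac{\partial\ln|SD|}{\partial S}\right)_\Phi .
\end{equation}
Each model below obeys $M(\lambda S,t+c\ln\lambda)=\lambda^{1/2}M(S,t)$ for some constant $c$. This transformation multiplies $ds_*^2$ by $\lambda^2$ and preserves $S^2R_*$. Consequently, Theorem 1 has no exceptional values of $S$ in these models.

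{\it Running Newton constant.} With $1/G=1/k+1$ \cite{Falls,Wen} and $t=\ln k$, the mass is $M=M_0\sqrt{1+e^{-t}}$. This is case (a). Putting $z=1/(1+k)$, we find
\begin{equation}
D=-\frac{e^{-t}}{32\pi S},\qquad
S\left(\frac{\partial z}{\partial S}\right)_\Phi=-\frac{z(1-z)}{2-z},\qquad
\omega=-\frac1{2-z}.
\end{equation}
The exact offshell curvature is therefore
\begin{equation}
R_*=\frac1{S^2}\left[\frac12-\frac{1}{2(2-z)^2}+\frac{z(1-z)}{(2-z)^3}\right],
\end{equation}
which tends to $3/(8S^2)$ as $k\to\infty$.

{\it Regular black hole.} The Hayward solution \cite{Hayward} has $M=M_0/(1-z)$, where now $z=\pi l^2/S$. With $t=-\ln l^2$, this is again case (a), and
\begin{equation}
D=-\frac{z(1-3z-6z^2)}{16\pi S(1-z)^5},\qquad
S\left(\frac{\partial z}{\partial S}\right)_\Phi=-\frac{z(1-z)}{2(1+z)} .
\end{equation}
It follows that
\begin{equation}
\omega=-\frac{(1+4z)(1-6z-3z^2)}{2(1+z)(1-3z-6z^2)} .
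\end{equation}
As $l\to0$, we have $\omega\to-1/2$ and the derivative term in (\ref{omega}) vanishes. This confirms the value $3/(8S^2)$ directly.

{\it Noncommutative black hole.} The mass is \cite{Nicolini}
\begin{equation}
M=\frac{\sqrt S}{4\gamma(\frac32,y)},\qquad y=\frac{S}{4\pi\theta},\qquad
\gamma(\tfrac32,y)=\int_0^y\sqrt s\,e^{-s}ds .
\end{equation}
It is tame, and $\mu\sim2M_0\sqrt{y/\pi}\,e^{-y}$. With $t=-\ln\theta$, this is case (b) with $q=1$. Hence $R_*\to3/(8S^2)$ as $\theta\to0$ at fixed entropy.

{\it Tsallis--R\'enyi entropy.} Inverting $S=a^{-1}\ln(1+4\pi aM^2)$ \cite{Biro} gives $M^2=(e^{aS}-1)/(4\pi a)$, so $\mu\sim aSM_0/4$. With $t=-\ln a$, this is case (a), and once more $R_*\to3/(8S^2)$.

For comparison, we find the two Ruppeiner curvatures not computed in \cite{Wen}, using the original variables $X=l$ and $X=\theta$. The Hayward entropy $S(M,l)$ is homogeneous, so $R_R=0$ by the flatness theorem \cite{ABP}.

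For the other case, let $D_X$ be the Hessian determinant of $M(S,X)$. The Weinhold gradient of $T=M_S$ is the vector $\partial_S$. The conformal relation $R_R=T(R_W+\Delta_W\ln T)$ therefore becomes
\begin{equation}\label{sum}
R_R-TR_W=\frac12\,\partial_S\ln\left|\frac{D_X}{T^2}\right| ,
\end{equation}
with the derivative taken at fixed $X$. The noncommutative mass is homogeneous in $(S,\theta)$, so $R_W=0$. Moreover, $D_X\sim M_0''\mu y^2/\theta^2$, so $\ln|S^3D_X|$ is a tame function of $y$ asymptotic to $-y$. Its derivative tends to $-1$ by l'H\^opital's rule, and (\ref{sum}) gives
\begin{equation}
R_R\sim-\frac{1}{8\pi\theta}.
\end{equation}
The Ruppeiner curvature of this model thus has no finite Schwarzschild limit.

\section{Uniqueness of the onshell curvature}

The definition (\ref{metric}) involves a choice of coordinate and a choice of conformal factor. We now let both vary.

Let $x(t)$ be the coordinate in which the Hessian is taken. We require a change of the unit of $\Lambda$ to act affinely on $x$. Then $x_t(t+c)/x_t(t)$ is independent of $t$, so $x_{tt}/x_t$ is a constant $-\sigma$. Up to an affine map, $x=\Lambda^{-\sigma}$ if $\sigma\ne0$, and $x=\ln\Lambda$ if $\sigma=0$. Consider
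\begin{equation}\label{class}
ds^2=\Omega(T,u,v)\left(M_{SS}\,dS^2+2M_{Sx}\,dS\,dx+M_{xx}\,dx^2\right),
\end{equation}
where $u$ and $v$ are defined by (\ref{uv}) with $x$ in place of $t$. We assume that $\Omega$ is smooth and nonzero near the onshell curve $(T,u,v)=(T_0,T_0',T_0')$.

The class (\ref{class}) contains the Weinhold and Ruppeiner metrics. For a given sign of $M_{xx}$, a function of $(T,u,v)$ is the most general factor that involves at most second derivatives of $M$, is invariant under affine changes of $x$, and does not refer to the zero points of $S$, $M$ and $M_x$.

We test (\ref{class}) on the deformations
\begin{equation}\label{test}
M=M_0(S)+e^{-pt}m(S),\qquad p>0,\quad p\ne\sigma,
\end{equation}
where $m\neq0$ at the entropy considered. Put $\rho=e^{-pt/2}$, $\nu=\sigma/p$ and $\eta=1-\nu$. Since $M_{xx}\,dx^2=(M_{tt}+\sigma M_t)\,dt^2$, we have
\begin{equation}
ds^2=\Omega\left(u\,dS^2+4\rho m'\,dS\,d\rho+4\eta m\,d\rho^2\right),
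\end{equation}
\begin{equation}\label{Tuv}
T=T_0+\rho^2m',\qquad u=T_0'+\rho^2m'',\qquad v=u-\rho^2\frac{m'^2}{\eta m}.
\end{equation}
The metric is regular at $\rho=0$. Write its components as
\begin{equation}
g_{SS}=E_0+\rho^2E_1+O(\rho^4),\qquad g_{S\rho}=\rho F_1+O(\rho^3),\qquad g_{\rho\rho}=H_0+O(\rho^2).
\end{equation}
At $\rho=0$, the nonzero Christoffel symbols of the first kind are $\Gamma_{SS,S}=E_0'/2$, $\Gamma_{S\rho,\rho}=H_0'/2$ and $\Gamma_{\rho\rho,S}=F_1-H_0'/2$. The onshell curvature is therefore
\begin{equation}\label{gauss}
R=\frac{2}{E_0H_0}\left[F_1'-E_1-\frac{H_0''}{2}+\frac{H_0'^2}{4H_0}-\frac{E_0'}{2E_0}\left(F_1-\frac{H_0'}{2}\right)\right].
\end{equation}

Let $\Omega_0(S)$ be the onshell value of $\Omega$. Let $E_T,E_u,E_v$ be the onshell partial derivatives of $E(T,u,v)=u\,\Omega$. Then $E_0=\Omega_0T_0'$, $F_1=2\Omega_0m'$, $H_0=4\eta\Omega_0m$, and by (\ref{Tuv}),
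\begin{equation}
E_1=E_Tm'+(E_u+E_v)m''-E_v\frac{m'^2}{\eta m}.
\end{equation}
Substitution in (\ref{gauss}) yields
\begin{align}\label{master}
2\eta\,\Omega_0E_0\,R={}&\left(2\nu\Omega_0-E_u-E_v\right)\frac{m''}{m}
+\left(\eta\Omega_0+\frac{E_v}{\eta}\right)\frac{m'^2}{m^2}\nonumber\\
&+\left(2\nu\Omega_0'-\nu\Omega_0\frac{E_0'}{E_0}-E_T\right)\frac{m'}{m}
+\eta\left(\frac{\Omega_0'^2}{\Omega_0}+\frac{\Omega_0'E_0'}{E_0}-2\Omega_0''\right).
\end{align}

This formula shows where the earlier ambiguity comes from. Take the four-dimensional Schwarzschild black hole with $m\propto M_0S^{-\delta/2}$. The choices $\Omega=1/T$ and $\Omega=1$ give
\begin{equation}\label{RW}
R_R=-\frac{(2-\delta)(1-\nu\delta)}{4(1-\nu)S},\qquad
R_W=-\frac{(1-\delta)(2-\nu\delta)}{2(1-\nu)M_0}.
\end{equation}
Higher integer powers of $e^{-pt}$ in (\ref{test}) do not contribute to (\ref{gauss}). For $(\nu,\delta)=(-1,0)$ and $(\frac12,2)$, equation (\ref{RW}) reproduces the values found in \cite{Wen} for the running Newton constant and the regular black hole. For $\nu=\frac12$ and general $\delta$, it reproduces the leading term of equation (31) of \cite{Ruppeiner2018} with $S\propto M^2$.

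\medskip\noindent{\bf Theorem 2.} {\it The onshell curvature of (\ref{class}) is the same for all deformations (\ref{test}), at each $S\in I$, if and only if $\sigma=0$ and all first derivatives of $v\,\Omega(T,u,v)$ vanish on the onshell curve. In that case $v\Omega$ has a constant value $c$ on this curve, and the curvature is $\{T_0,S\}/c$.}

\medskip\noindent{\it Proof.} At a given $S$, the numbers $m'/m$ and $m''/m$ can be chosen freely, even with polynomial $m$. Independence of the deformation therefore forces the first three brackets in (\ref{master}) to vanish. The first gives $E_u+E_v=2\sigma\Omega_0/p$ for every allowed $p$, so $\sigma=0$. Then $\nu=0$ and $\eta=1$, and the three conditions are
\begin{equation}\label{conditions}
E_u+E_v=0,\qquad E_v=-\Omega_0,\qquad E_T=0 .
\end{equation}
Since $E=u\Omega$ and $u=v\neq0$ onshell, they are equivalent to $\Omega_T=\Omega_u=0$ and $\Omega+v\Omega_v=0$. This says that $d(v\Omega)=0$ on the curve.

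Conversely, suppose that $\sigma=0$ and (\ref{conditions}) holds. Then $E_0=c$ and $\Omega_0=c/T_0'$. Only the last bracket of (\ref{master}) survives, and
\begin{equation}
R=\frac1{2c}\left(\frac{\Omega_0'^2}{\Omega_0^2}-\frac{2\Omega_0''}{\Omega_0}\right)=\frac{\{T_0,S\}}{c}.\qquad\square
\end{equation}

Thus a deformation-independent metric in the class (\ref{class}) has $\Omega=c/v$, up to terms of second order in the distance from the onshell curve. In particular, no choice of $\sigma$ makes the Weinhold or Ruppeiner curvature independent of the deformation.

\section{Schwarzschild black hole with several deformations}

Suppose that $M$ is a smooth function of $S$ and of $\epsilon_a=e^{-t_a}$, $a=1,\dots,N$, up to and including $\epsilon=0$. Write $\partial_a=\partial/\partial\epsilon_a$, and assume that $T_0'\ne0$ and that each $\partial_aM$ is nonzero at $\epsilon=0$, with sign $s_a$. An example is the Kerr--Newman--AdS family with $\epsilon=(J^2,Q^2,P)$. Tameness is not needed in this section.

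The potentials are $\Phi_a=-\epsilon_a\partial_aM$, with no sum, and $(S,\Phi_a)$ are smooth coordinates near $\epsilon=0$. As in section II, the Weinhold metric is block diagonal in these coordinates. Its blocks are $v=(\partial T/\partial S)_\Phi$ and the inverse of the matrix
\begin{equation}
M_{t_at_b}=-\delta_{ab}\Phi_a+\Phi_a\Phi_b\,n_{ab},\qquad n_{ab}=\frac{\partial_a\partial_bM}{\partial_aM\,\partial_bM}.
\end{equation}
Set $\Phi_a=-s_ay_a^2/4$. The $y$-block of the inverse Weinhold metric becomes $s_a\delta_{ab}+y_ay_bn_{ab}/4$, and $v=T_0'+O(y^2)$. Hence $ds_*^2=ds_W^2/v$ extends smoothly to $y=0$, with
\begin{equation}
ds_*^2=dS^2+\sum_{a,b}h_{ab}\,dy_a\,dy_b,\qquad h_{ab}\big|_{y=0}=\frac{s_a\delta_{ab}}{T_0'} .
\end{equation}

For a metric of this form, the curvature operator $V\mapsto\mathrm{Riem}(V,\partial_S)\partial_S$ on transverse vectors is $-\partial_SK-K^2$, where $K=\frac12h^{-1}\partial_Sh$. At $y=0$, $K$ is $-T_0''/(2T_0')$ times the identity. Therefore
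\begin{equation}
\mathrm{Riem}(V,\partial_S)\partial_S=\tfrac12\{T_0,S\}\,V\qquad\text{for all }V\perp\partial_S .
\end{equation}
Every nondegenerate plane containing the entropy direction has onshell sectional curvature $\frac12\{T_0,S\}$, whatever the number of deformations and their couplings. For $N=1$, this recovers (\ref{limit}) at every entropy satisfying the assumptions above. For $N\ge2$, the Ricci scalar also involves purely transverse planes, for which we claim no universality.

\section{Discussion}

We have shown that the offshell construction can give a curvature that belongs to the undeformed black hole alone. Table \ref{table} compares it with the usual Hessian curvatures. The Ruppeiner limit can be positive, negative, zero or infinite, while $R_*$ has the same limit in every case.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Deformation & $X$ & Ruppeiner & Weinhold & $R_*$\\ \hline
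Running $G$ & $k$ & $-1/(4S)$ & $-1/(2M)$ & $3/(8S^2)$\\
Regular & $l$ & $0$ & $1/M$ & $3/(8S^2)$\\
Noncommutative & $\theta$ & $-\infty$ & $0$ & $3/(8S^2)$\\
Tsallis--R\'enyi & $a$ & $45/(64S)$ & $-19/(32M)$ & $3/(8S^2)$\\
Rotation & $J$ & $-1/S$ & $0$ & $3/(8S^2)$\\
Charge & $Q$ & $0$ & $1/M$ & $3/(8S^2)$\\
AdS pressure & $P$ & $1/S$ & $0$ & $3/(8S^2)$\\ \hline
\end{tabular}
\end{center}
\caption{\label{table}Schwarzschild limits at fixed entropy. The Ruppeiner and Weinhold metrics use $X$, and $R_*$ uses $\ln X$. The Hessian entries for the Tsallis--R\'enyi model are from \cite{Wen}, and those for the pressure follow from \cite{Xu} and (\ref{sum}). The others follow from section IV and (\ref{RW}). The last three deformations are of type (a).}
\end{table}

The same curvature is defined for any other single-charge black hole. In terms of its heat capacity $C=T_0/T_0'$,
\begin{equation}
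\{T_0,S\}=\frac{C'^2-2CC''-1}{2C^2}.
\end{equation}
If $T_0$ is analytic and nonconstant, the poles of (\ref{main}) are exactly the zeros of $T_0'$. At positive temperature these are the Davies points \cite{Davies}. Where $T_0-T_c$ vanishes to order $n\ge2$ at $S_c$, equation (\ref{main}) gives
\begin{equation}
\{T_0,S\}\sim-\frac{n^2-1}{2(S-S_c)^2}.
\end{equation}
The coefficient is $-3/2$ at an ordinary Davies point and $-4$ at a critical point of van der Waals type. The curvature also determines $T_0(S)$ up to a fractional linear transformation, by the corresponding property of the Schwarzian derivative \cite{OT}.

Two limitations remain. Theorem 2 concerns the class (\ref{class}); if explicit dependence on $S$ is allowed, multiplying $ds_*^2$ by a function of $S$ produces other deformation-independent values. Also, $ds_*^2$ is only conformal to the fluctuation metric, so the usual interpretation of the sign of $R_R$ as attraction or repulsion need not apply to $R_*$. We have not found a microscopic interpretation of (\ref{schw}).

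\end{document}
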